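\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\dom}{\preccurlyeq}

\title{Extinction and survival for epidemics on Hard Spheres and non-attractive lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an epidemic with recovery carried by an infinite gas of moving particles. Simulations of colliding particles show a transition from \emph{extinction} to \emph{survival} as the density increases. The existing proofs of such a transition rely on the mixing of the gas in time, and they cover independent, zero-range and interchange dynamics. We show that, for finite transmission rates, no mixing is needed. If at each single time the gas is dilute and its speeds are under control, then the epidemic dies out, however the different times are correlated. In dimensions $d\ge2$, a similar single-time condition gives survival. In particular, both phases exist for the Newtonian hard-sphere gas in equilibrium and for Kawasaki dynamics at any temperature. The proof is a multi-scale analysis in which convexity takes the place of decoupling in time.
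\end{abstract}

\maketitle

Mathematics Subject Classification (2020) 60K35, 60K37, 82C22, 82C26

\section{Introduction}

The contact process is the basic example of a system with an absorbing state. Infected individuals pass the infection to their neighbors and recover, and once everybody is healthy nothing else happens. When the individuals move, a natural control parameter is their density. One expects a dilute population to get rid of the infection and a dense one to sustain it, with little regard to the details of the motion.

A good example to keep in mind is the hard-sphere gas. Infinitely many balls of unit diameter, distributed according to a Gibbs state of activity $z$, travel along straight lines and collide elastically. An infected ball recovers at rate one, and it infects each ball within distance $r$ at rate $\lambda$. The infection has no effect on the motion.

\medskip

{\bf Random carriers -} Kesten and Sidoravicius \cite{KS} proved a phase transition for an infection with recovery carried by independent random walks, see also \cite{BS}. The transition in the density was recently established for zero-range particles by Baldasso, Hil\'ario and Ornelas \cite{BHO}, and for independent Brownian particles by Gracar \cite{Gr}. For particles moved by the interchange process, Hil\'ario, Ungaretti, Valesin and Vares \cite{HUVV} located the threshold in the limit of fast stirring.

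All these works use that the gas forgets its past. For interacting particles this is expressed by decoupling inequalities in space and in time, which are singled out in \cite{BHO} as the main requirement on the gas. The inequality in time is obtained by coupling two copies of the gas monotonically, at slightly different densities, and waiting for their particles to meet \cite{BT,BHO,HUVV}. This needs an attractive and diffusive dynamics. It does not apply to Kawasaki dynamics or to kinetically constrained gases.

\medskip

{\bf Mechanical carriers -} Gonz\'alez and Herrmann \cite{GH} simulated an epidemic on colliding discs by molecular dynamics and observed a transition to an endemic state. A similar threshold was found for self-propelled agents in \cite{PeS}, and a kinetic description of epidemics on hard spheres was proposed in \cite{PuS}. To our knowledge, the existence of the transition has remained open for every infinite gas of interacting Newtonian particles. The obstacle is that the motion is deterministic, and we know of no quantitative mixing estimate for it at fixed density in $d\ge2$.

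\medskip

{\bf Main results -} We settle this question for the model described above. We prove that, for $d\ge2$ and $r$, $\lambda$ large,
\begin{equation}\label{e:intro1}
\begin{array}{c}
\text{the epidemic on the hard-sphere gas dies out when $z$ is small}\\
\text{and survives with positive probability when $z$ is large,}
\end{array}
\end{equation}
see Theorem~\ref{t:spheres}. The extinction statement holds for all $d$, $r$ and $\lambda$. We also obtain both phases for Kawasaki dynamics at any temperature, for the Kob--Andersen model and for asymmetric exclusion, see Section~\ref{s:models}.

These are consequences of a general principle:
\begin{equation}\label{e:intro2}
\begin{array}{c}
\text{extinction follows from bounds on the density and on the speed of the gas}\\
\text{at each single time, with no assumption relating different times,}
\end{array}
\end{equation}
see Theorem~\ref{t:ext}. The gas need not be mixing, attractive, stationary or Markov. Theorem~\ref{t:surv} is the corresponding statement for survival.

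The result is quantitative. If $T$ is the extinction time, then for any $K$ and all small enough densities,
\begin{equation}\label{e:intro3}
\PP[T>t]\le c\,t^{-K}.
\end{equation}
In this generality the power law cannot be replaced by a faster decay, and survival fails for $d=1$, see Remark~\ref{r:sharp}.

Let us also say what we do not prove. Our transmission rates are finite and our density threshold depends on them. We therefore do not treat instantaneous transmission, as in \cite{KS,BHO,Gr,GH}. Moreover, the models are not monotone in the density, and we do not claim that a single critical value separates the two phases.

The difficulty in \eqref{e:intro2} comes from rare dense clusters. A cluster of $n$ particles can hold the infection for a time exponential in $n$. In a frozen medium such traps stay far from each other, and the multi-scale method of \cite{Kl} exploits this. In a mixing medium they dissolve quickly. Under our assumptions neither is true. The gas may keep a cluster together, steer it towards another one, or assemble a new one wherever the infection is likely to be.

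\medskip

{\bf Renormalization and convexity -} Given the gas, we assign to a space-time box a \emph{cost}: minus the logarithm of the probability that no infection crosses it from bottom to top. Costs are subadditive in space. In time, it is enough to stop the infection in one of the $\ell$ layers of a box. This bounds the cost of the box by a function of the \emph{average} cost of its layers, and this function is convex and resembles $u\mapsto(u-\log\ell)_+$.

Jensen's inequality now moves the time average outside, at every scale. In the end, the cost of a large box is bounded by a time average of a function of a \emph{single} time slice of the gas. Its expectation does not involve the correlations between different times.

Some ingredients have appeared before. Clusters of defects are given weights that decrease with the scale in the work of Hoffman \cite{Ho} and of Kesten, Sidoravicius and Vares \cite{KSV} on static line defects. Our single-slice recursion is a relative of the one in \cite{CEGM,DR}. We use super-exponential scales with buffer zones, trigger the induction by a low density and give up a summable amount of a parameter at each step, as Sidoravicius and Teixeira \cite{ST} do for conservative lattice gases. There the parameter is the density, while here it is the order of an exponential moment. The proof of survival uses a hierarchy of sparse faults in the spirit of \cite{GaR}.

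\medskip

{\bf Organization -} Section~\ref{s:notation} defines the model and states the theorems. Section~\ref{s:cost} introduces the costs and estimates them at the first scale. The renormalization is carried out in Section~\ref{s:renorm} and applied to extinction in Section~\ref{s:ext}. It relies on a Confinement Lemma, proved in Section~\ref{s:conf}. Section~\ref{s:surv} deals with survival, and Section~\ref{s:models} checks our assumptions for hard spheres and lattice gases.

\section{Notation}\label{s:notation}

We write $|\cdot|$ for the supremum norm and $\#A$ for the cardinality of $A$. For $R\subset\Z^d$, let $R^{+m}$ be the set of sites within distance $m$ of $R$, and put $B(x,m)=\{x\}^{+m}$. A set of sites is \emph{$*$-connected} if it is connected when sites at distance one are declared adjacent.

The \emph{cell} of $x\in\Z^d$ is $Q_x=x+[0,1)^d$. We say that a point of $\R^d$ lies in $R\subset\Z^d$ if it belongs to $\bigcup_{x\in R}Q_x$. A \emph{field} is a function $Y:\Z^d\to[0,\infty)$, and $Y(R)=\sum_{x\in R}Y(x)$.

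A \emph{gas} is a random countable family $X=(X_i)$ of right-continuous paths $X_i:[0,\infty)\to\R^d$, of locally bounded variation and with jumps of size at most one. We fix $h>0$ and call $(nh,(n+1)h]$ the $n$-th \emph{window}. Define
\begin{equation}\label{e:fields}
\begin{gathered}
\eta_t(x)=\#\{i: X_i(t)\in Q_x\},\qquad N_n=\eta_{nh},\\
S_n(x)=\sum_i\int_{(nh,(n+1)h]}\1\{X_i(t-)\in Q_x\}\,|dX_i(t)|.
\end{gathered}
\end{equation}
Thus $S_n(x)$ is the total length travelled in $Q_x$ during the $n$-th window, a jump being counted in the cell that it leaves.

Given the gas, an infected particle $i$ recovers at rate one and infects $j\ne i$ at rate $a_{ij}(t)$. These rates are measurable functions of $X$ and $t$, and for some constants $\beta<\infty$ and $r\ge1$,
\begin{equation}\label{e:rates}
\sum_j a_{ij}(t)\le\beta,\qquad a_{ij}(t)=0\ \text{ if }\ |X_i(t)-X_j(t)|>r.
\end{equation}
We write $P^X$ for the law of the epidemic given the gas, and $\PP$ for the joint law. Let $T$ denote either of the following two times:
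\begin{itemize}
\item the last time at which some particle is infected, when initially only the particles in $Q_0$ are infected;
\item the last time at which $Q_0$ contains an infected particle, when initially all particles are infected.
\end{itemize}

Our assumptions are phrased in terms of the increasing convex order. It is weaker than stochastic domination and, unlike it, is preserved by time averages.

\begin{definition}
A \emph{test function} is a non-negative, convex and non-decreasing function of finitely many values of one or several fields. Given a random field $Y$ and an integrable random variable $\xi\ge0$, we write $Y\dom\xi$ if $\E F(Y)\le \E F(\boldsymbol\xi)$ for every test function $F$. Here and below, $\boldsymbol\xi$ is a field of independent copies of $\xi$.
\end{definition}

Put $\theta_*=4+2^{d+3}\log(2\cdot9^d)$. We can now state our results.

\begin{theorem}\label{t:ext}
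Let $d\ge1$ and fix $h,\beta,r$ and $K\ge1$. There exist $\theta,\delta>0$ with the following property. Suppose that $\eta_t\dom\zeta$ for every $t\ge0$ and $S_n\dom\sigma$ for every $n\ge0$, where
\begin{equation}\label{e:hyp}
\E e^{\theta\zeta}\le1+\delta\qquad\text{and}\qquad \E e^{\theta_*\sigma}\le2.
\end{equation}
Then $\PP[T>t]\le(h/t)^K$ for every $t>0$. In particular, $T<\infty$ almost surely.
\end{theorem}

\begin{theorem}\label{t:surv}
For $d\ge2$ there exists $\delta_*=\delta_*(d)>0$ with the following property. Suppose that no cell ever holds more than $M$ particles, and that $a_{ij}(t)\ge\lambda$ whenever $i\neq j$ and $|X_i(t)-X_j(t)|\le4$. Suppose also that $\1\{N_n=0\}\dom\mathrm{Bernoulli}(\delta_*)$ and $S_n\dom\sigma$ for every $n\ge0$, where
\begin{equation}\label{e:hyp2}
\E e^{3\sigma}\le1+\delta_*\qquad\text{and}\qquad Mh+9^dM^2e^{-\lambda h}\le\delta_*.
\end{equation}
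Then the epidemic started from the particles in $Q_0$ survives forever with probability at least $1/2$. If the particles stay on $\Z^d$ and $M=1$, it is enough to have $a_{ij}\ge\lambda$ for nearest neighbors.
\end{theorem}

We now describe the hard-sphere gas. In a Gibbs state of activity $z$, given the centers outside a bounded set, the centers inside it form a Poisson process of intensity $z$, conditioned on all Euclidean distances between centers being at least one. Given the centers, the velocities are independent centered Gaussian vectors, whose covariance is the temperature times the identity.

Alexander \cite{Al} proved that, in every such state, almost every configuration is the initial point of a unique regular solution of Newton's equations, and that the state is invariant under this evolution. We use only that the positions are the integrals of the velocities and that the state is invariant. Let $a_{ij}(t)=\lambda$ if the two centers are within Euclidean distance $r$, and $a_{ij}(t)=0$ otherwise.

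\begin{theorem}\label{t:spheres}
Fix the temperature, and consider the hard-sphere gas in any Gibbs state of activity $z$.
\begin{enumerate}
\item[(a)] For all $d\ge1$, $\lambda>0$ and $r,K\ge1$, there is $z_0>0$ such that $\PP[T>t]\le t^{-K}$ for all $t>0$ whenever $z\le z_0$.
\item[(b)] Let $d\ge2$ and $r\ge16\sqrt d$. There is $\lambda_0<\infty$, not depending on $z$, such that for $\lambda\ge\lambda_0$ and $z\ge(8\sqrt d/r)^d/\delta_*$, the epidemic started from the spheres centered in $[0,r)^d$ survives forever with probability at least $1/2$.
\end{enumerate}
\end{theorem}

\subsection{Graphical representation}

Given $X$, we take independent Poisson processes of \emph{recovery marks} on each particle, with rate one, and of \emph{arrows} from $i$ to $j$, with rate $a_{ij}(t)$. Almost surely no arrow occurs at a jump time of a particle, and we assume this from now on.

An \emph{infection path} on $[s,t]$ consists of particles $i_0,\dots,i_n$ and times $s=t_0<\dots<t_n\le t_{n+1}=t$ such that
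\begin{itemize}
\item there is an arrow from $i_{j-1}$ to $i_j$ at time $t_j$, for $1\le j\le n$;
\item $i_j$ has no recovery mark in $(t_j,t_{j+1}]$, for $0\le j\le n$.
\end{itemize}
The \emph{carrier} of the path is $i_j$ during $[t_j,t_{j+1})$ and $i_n$ at time $t$. Its position $\gamma(\cdot)$ is that of the carrier. It is right-continuous, has left limits and its jumps have size at most $r$. The restriction of an infection path to a subinterval is again an infection path.

A particle is infected at time $t$ if an infection path on $[0,t]$ leads to it from an initially infected particle. Hence, for both meanings of $T$,
\begin{equation}\label{e:T}
\text{if $T>t$, then for some $t'>t$ an infection path on $[0,t']$ visits $Q_0$.}
\end{equation}

A \emph{chain} is a sequence of arrows $i_0\to i_1\to\dots\to i_n$ at increasing times. By \eqref{e:rates}, in a time interval of length $t$,
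\begin{equation}\label{e:chain}
E^X\big[\#\{\text{chains of $n$ arrows starting from a given particle}\}\big]\le\frac{(\beta t)^n}{n!}\le\Big(\frac{e\beta t}{n}\Big)^n.
\end{equation}

Call an event \emph{increasing} if it is preserved by adding arrows and by removing recovery marks. The Harris inequality for Poisson processes states that monotone functions of the same type are positively correlated \cite[Theorem~20.4]{LP}. Applying it to the arrows and then to the recovery marks, we get for increasing events $A_1,\dots,A_n$
\begin{equation}\label{e:harris}
P^X[A_1^c\cap\dots\cap A_n^c]\ge\prod_{j}P^X[A_j^c].
\end{equation}

\subsection{Convex domination}

Clearly $Y\dom\xi$ if $Y$ is stochastically dominated by $\boldsymbol\xi$, and $Y\dom\xi$ implies $cY\dom c\xi$. We need two more properties.

\begin{lemma}\label{l:convex}
\leavevmode
\begin{enumerate}
\item[(a)] If $Y_t\dom\xi$ for every $t$, and $Y_t$ is jointly measurable, then $\int Y_t\,\nu(dt)\dom\xi$ for every probability measure $\nu$.
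\item[(b)] Let $Y^1,\dots,Y^q$ have any joint law, with $Y^j\dom\xi^j$. Then, for every test function $F$,
\[
\E F(Y^1,\dots,Y^q)\le\E F(q\boldsymbol\xi^1,\dots,q\boldsymbol\xi^q),
\]
where the fields on the right are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Jensen's inequality. For (b), convexity gives
\[
F(Y^1,\dots,Y^q)\le\frac1q\sum_jF(0,\dots,0,qY^j,0,\dots,0).
\]
The expectation of the $j$-th term can only increase if we replace $Y^j$ by $\boldsymbol\xi^j$. By monotonicity, it can only increase again if we then replace the zeros by the other fields $q\boldsymbol\xi^{j'}$.
\end{proof}

\section{Costs and triggering}\label{s:cost}

In this section the gas is fixed. We assume that the fields $N_n$ and $S_n$ are finite, which holds almost surely under our assumptions.

Let $R\subset\Z^d$ be finite, and let $s\ge0$ and $\tau\ge1$ be integers. Define the crossing event
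\[
C(R;s,\tau)=\{\text{some infection path on $[sh,(s+\tau)h]$ stays in $R$}\}.
\]
It is increasing, and it depends only on the marks and arrows in the windows $s,\dots,s+\tau-1$. The \emph{cost} of preventing it is
\begin{equation}\label{e:cost}
u(R;s,\tau)=-\log\big(1-P^X[C(R;s,\tau)]\big)\ \ge\ P^X[C(R;s,\tau)].
\end{equation}

Our induction is triggered by the following bound. Put $\kappa=1+\beta h-\log(1-e^{-h})$.

\begin{lemma}\label{l:trigger}
We have $u(R;s,1)\le\kappa N_s(R)$.
\end{lemma}

\begin{proof}
Suppose that every particle lying in $R$ at time $sh$ has a recovery mark and sends no arrow during the $s$-th window. Then there is no crossing. The particles do so independently, each with probability at least $(1-e^{-h})e^{-\beta h}\ge e^{-\kappa}$.
\end{proof}

When $\ell$ time layers are stacked, their costs combine through the function
\begin{equation}\label{e:phi}
\varphi_\ell(u)=-\log\big(1-(1-e^{-u})^\ell\big),\qquad u\ge0.
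\end{equation}

\begin{lemma}\label{l:stack}
For every integer $\ell\ge1$,
\[
u(R;s,\ell\tau)\le\varphi_\ell\Big(\frac1\ell\sum_{a=0}^{\ell-1}u(R;s+a\tau,\tau)\Big).
\]
\end{lemma}

\begin{proof}
Let $u_a$ be the costs of the layers and $\bar u$ their average. A crossing of the whole stack crosses each layer, and the layers are independent under $P^X$. Using the inequality between arithmetic and geometric means twice,
\[
P^X[C(R;s,\ell\tau)]\le\prod_a(1-e^{-u_a})\le\Big(1-\frac1\ell\sum_ae^{-u_a}\Big)^\ell\le(1-e^{-\bar u})^\ell.\qedhere
\]
\end{proof}

The next lemma shows that $\varphi_\ell$ is convex and that it contracts exponential moments by a large power of $\ell$.

\begin{lemma}\label{l:phi}
The function $\varphi_\ell$ is non-negative, non-decreasing and convex, and
\begin{equation}\label{e:phi1}
u-\log\ell\le\varphi_\ell(u)\le u.
\end{equation}
Moreover, if $\Theta$ is an integer and $1\le\theta\le\Theta\le\ell$, then
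\begin{equation}\label{e:phi2}
e^{\theta\varphi_\ell(u)}-1\le(2\Theta/\ell)^\theta\,(e^{\theta u}-1).
\end{equation}
\end{lemma}

\begin{proof}
We have $\varphi_\ell(0)=0$. Let $u>0$ and $y=1-e^{-u}$. Then
\[
\varphi_\ell'(u)=\frac{\ell y^{\ell-1}(1-y)}{1-y^\ell}=\frac{\ell}{1+y^{-1}+\dots+y^{-(\ell-1)}},
\]
which lies in $[0,1]$ and is non-decreasing in $y$. Together with $1-y^\ell\le\ell e^{-u}$, this proves everything up to \eqref{e:phi1}.

Now put $w=e^u-1$. For $1\le j\le\ell$, the binomial formula and $\binom\ell j\ge(\ell/j)^j$ give
\[
e^{\varphi_\ell(u)}-1=\frac1{(1+1/w)^\ell-1}\le\Big(\frac{jw}\ell\Big)^j.
\]
Let $v=\Theta w/\ell$. If $v\le1$, we take $j=\Theta$ and get $e^{\varphi_\ell(u)}-1\le v^\theta\le1$. Since $(1+x)^\theta-1\le2^\theta x$ on $[0,1]$, the left side of \eqref{e:phi2} is at most $(2v)^\theta$. If $v>1$, we take $j=1$ and get $e^{\varphi_\ell(u)}\le1+v\le2v$, which gives the same bound. Finally, $w^\theta\le(1+w)^\theta-1=e^{\theta u}-1$.
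\end{proof}

\section{Renormalization}\label{s:renorm}

This section contains the main step in the proof of Theorem~\ref{t:ext}. Given $h,\beta,r$ and $K$, we fix an integer
\begin{equation}\label{e:Theta}
\Theta\ge44d+8K+4.
\end{equation}
We then choose a large integer $\ell_0$ and define the time scales by
\begin{equation}\label{e:times}
\ell_{k+1}=\ell_k^2,\qquad\tau_0=1,\qquad\tau_{k+1}=\ell_k\tau_k.
\end{equation}
Note that $\tau_{k+1}\le\ell_k^2$. The spatial scales are
\begin{equation}\label{e:lengths}
L_0=0,\qquad L_{k+1}=\ell_k^{10},\qquad w_k=(2L_k+1)^d,\qquad V_k=\ell_k^4,\qquad m_k=3V_k^2.
\end{equation}
A box of scale $k+1$ has radius $L_{k+1}$, volume $w_{k+1}$ and a buffer zone of width $m_k$.

In this section and the next we use several elementary inequalities between explicit functions of $\ell_k$, such as $V_k\ge r$ and $V_k-1\ge e^2\beta h\ell_k^2$. We take $\ell_0$ so large, depending only on $d,h,\beta,r$ and $\Theta$, that they hold for every $k\ge0$.

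We first need to know when an infection path can cross a buffer zone. For a finite $\Lambda\subset\Z^d$ and an integer $V$, consider the test function
\begin{equation}\label{e:Gamma}
\Gamma_V(\Lambda;S)=\max\big\{(S(A)-V/2)_+:\ A\subset\Lambda\text{ is $*$-connected},\ \#A\le2^{d+1}V\big\}.
\end{equation}

\begin{lemma}[\bf Confinement Lemma]\label{l:conf}
Let $V\ge\max(r,2)$ be an integer and let $m=3V^2$.
\begin{enumerate}
\item[(a)] Let $B\subset\Z^d$ be finite, and let $\gamma$ be an infection path on a subinterval of $[sh,(s+\tau)h]$, where $\tau\le V$. Suppose that $\gamma$ visits $B$ but does not stay in $B^{+m}$. Then either $\gamma$ uses a chain of $V$ arrows, the first of which is sent from $B^{+2m}$, or $\Gamma_V(B^{+2m};S_n)\ge V/2$ for some $s\le n<s+\tau$.
\item[(b)] If $\E e^{\theta_*\sigma}\le2$, then $\E\exp\Gamma_V(\Lambda;2\boldsymbol\sigma)\le1+e^{-V}\#\Lambda$.
\end{enumerate}
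\end{lemma}

Its proof is given in Section~\ref{s:conf}.

We now define functions $f_k(x)=f_k(x;N,S)$ of a site and of two fields. Time plays no role in this definition. Let $f_0(x)=\kappa N(x)$ and
\begin{equation}\label{e:f}
f_{k+1}(x)=\varphi_{\ell_k}\big(U_k(x)\big)+\ell_k^{-3/2}\,G_k(x)+e^{-V_k/2}N(x),
\end{equation}
where
\[
U_k(x)=\frac1{w_k}\sum_{y\in B(x,\,L_{k+1}+m_k+L_k)}f_k(y),\qquad G_k(x)=\Gamma_{V_k}\big(B(x,L_{k+1}+2m_k);S\big).
\]
The first term in \eqref{e:f} is the important one. The second pays for fast particles, and the third for long chains of arrows. By Lemma~\ref{l:phi}, each $f_k(x)$ is a test function.

The following theorem is a statement about a fixed realization of the gas. It bounds the cost of a space-time box by an average over single time slices.

\begin{theorem}\label{t:slices}
For all $k,s\ge0$ and every finite $R\subset\Z^d$,
\begin{equation}\label{e:slices}
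u(R;s,\tau_k)\le\frac1{\tau_k}\sum_{n=s}^{s+\tau_k-1}\ \frac1{w_k}\sum_{x\in R^{+L_k}}f_k(x;N_n,S_n).
\end{equation}
\end{theorem}

\begin{proof}
The case $k=0$ is Lemma~\ref{l:trigger}. Assume \eqref{e:slices} at scale $k$, for all $R$ and $s$. Write $\ell,V,m$ for $\ell_k,V_k,m_k$, write $L,\tau$ for $L_{k+1},\tau_{k+1}$, and let $\varphi=\varphi_\ell$. For a function $F$ of two fields, let $\langle F\rangle$ be the average of $F(N_n,S_n)$ over $s\le n<s+\tau$.

Fix one of the $w_{k+1}$ cosets $\mathbb L$ of $(2L+1)\Z^d$ in $\Z^d$. The boxes $B(x,L)$ with $x\in\mathbb L\cap R^{+L}$ cover $R$. Call such an $x$ \emph{fast} if $G_k(x;S_n)\ge V/2$ for some $s\le n<s+\tau$, and \emph{slow} otherwise. Let $Z$ be the union of the boxes with fast centers.

For each particle $i$ lying in $R$ at time $sh$, let $A_i$ be the event that a chain of $V$ arrows starts from $i$ and is completed during $(sh,(s+\tau)h]$. By \eqref{e:chain}, $P^X[A_i]\le e^{-V}$.

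Consider a path realizing $C(R;s,\tau)$ and suppose that no $A_i$ occurs. Then the path uses fewer than $V$ arrows. If it visits a box $B(x,L)$ with $x$ slow, it stays in $B(x,L+m)$ by the Confinement Lemma. Otherwise it stays in $Z$. Hence
\[
C(R;s,\tau)\subset\bigcup_{x\text{ slow}}C(B(x,L+m);s,\tau)\ \cup\ C(Z;s,\tau)\ \cup\ \bigcup_iA_i.
\]
All these events are increasing, so \eqref{e:harris} gives
\begin{equation}\label{e:subadd}
u(R;s,\tau)\le\sum_{x\text{ slow}}u(B(x,L+m);s,\tau)+u(Z;s,\tau)+2e^{-V}N_s(R).
\end{equation}

We split the time interval into $\ell$ layers of $\tau_k$ windows each, and apply the induction hypothesis in each layer. By Lemma~\ref{l:stack},
\begin{equation}\label{e:slow}
u(B(x,L+m);s,\tau)\le\varphi\big(\langle U_k(x)\rangle\big).
\end{equation}
The set $Z^{+L_k}$ is covered by the boxes $B(x,L+L_k)$ with $x$ fast. So the same argument, followed by both inequalities in \eqref{e:phi1}, gives
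\begin{equation}\label{e:fast}
u(Z;s,\tau)\le\sum_{x\text{ fast}}\langle U_k(x)\rangle\le\sum_{x\text{ fast}}\Big(\varphi\big(\langle U_k(x)\rangle\big)+\log\ell\Big).
\end{equation}
If $x$ is fast, then $\langle G_k(x)\rangle\ge V/(2\tau)\ge\ell^2/2$, and so $\log\ell\le\ell^{-3/2}\langle G_k(x)\rangle$.

We now use convexity. By Jensen's inequality,
\begin{equation}\label{e:jensen}
\varphi\big(\langle U_k(x)\rangle\big)\le\big\langle\varphi(U_k(x))\big\rangle.
\end{equation}
Also $N_s(R)\le\tau\langle N(R)\rangle$. Inserting these bounds in \eqref{e:subadd},
\[
u(R;s,\tau)\le\sum_{x\in\mathbb L\cap R^{+L}}\big\langle\varphi(U_k(x))+\ell^{-3/2}G_k(x)\big\rangle+2\tau e^{-V}\langle N(R)\rangle.
\]
The left side does not depend on $\mathbb L$. Averaging over the $w_{k+1}$ cosets, and using $2\tau e^{-V}\le e^{-V/2}/w_{k+1}$, we obtain \eqref{e:slices} at scale $k+1$.
\end{proof}

\begin{remark}
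The average over cosets is needed. On a fixed grid, a dense cluster lying in a buffer zone would be counted in two boxes, and its weight could double at every scale. After averaging, it is overcounted by a factor of order $1+m_k/L_{k+1}$, and the product of these factors converges.
\end{remark}

It remains to study the recursion \eqref{e:f} on a single slice. We now fix the constants of Theorem~\ref{t:ext} as
\begin{equation}\label{e:choice}
\theta=2\Theta\kappa,\qquad\delta=\ell_0^{-\Theta/4}.
\end{equation}

\begin{theorem}\label{t:decay}
Under the assumptions of Theorem~\ref{t:ext}, with $\theta$ and $\delta$ as in \eqref{e:choice},
\[
\E f_k(x;N_n,S_n)\le\ell_k^{-\Theta/4}\qquad\text{for all $k,n\ge0$ and $x\in\Z^d$.}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l:convex}(b), we may replace $(N_n,S_n)$ by the pair of independent fields $(2\boldsymbol\zeta,2\boldsymbol\sigma)$. All functions below are evaluated at this pair, so that the law of $f_k(x)$ does not depend on $x$. Define
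\[
\theta_0=\Theta,\qquad\theta_k'=(1+6/\ell_k)^{-d}\,\theta_k,\qquad\theta_{k+1}=(1-1/\ell_k)\,\theta_k'.
\]
Since $\sum_k1/\ell_k\le2/\ell_0$, all these numbers lie in $[\Theta/2,\Theta]$ when $\ell_0$ is large. It suffices to prove by induction that
\begin{equation}\label{e:delta}
\delta_k:=\E e^{\theta_kf_k(0)}-1\le\ell_k^{-\Theta/4}.
\end{equation}
For $k=0$ this is \eqref{e:hyp}. Assume it for $k$, and write $\ell=\ell_k$ and $V=V_k$.

We first locate the dependence. Put $\varrho_0=0$ and $\varrho_{j+1}=L_{j+1}+2m_j$. For $j\ge1$ we have $L_j=\ell_j^5$ and $\varrho_j=\ell_j^5+6\ell_j^4$. Thus $L_j+\varrho_j\le m_j$ for all $j\ge0$, and it follows inductively from \eqref{e:f} that $f_j(y)$ depends only on the fields in $B(y,\varrho_j)$.

Let $D=2\varrho_k+1$. The variables $f_k(y)$ are independent as $y$ runs over a coset of $D\Z^d$. Moreover $D^d\le(1+6/\ell)^dw_k$, so that
\[
\theta_k'U_k(0)\le\frac1{D^d}\sum_{\mathbb L}\ \sum_{y\in\mathbb L\cap B(0,\,L_{k+1}+m_k+L_k)}\theta_kf_k(y),
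\]
where $\mathbb L$ runs over these $D^d$ cosets. Each inner sum has at most $\ell^{11d}$ terms, and $\ell^{11d}\delta_k\le1/\ell$ by \eqref{e:Theta}. Jensen's inequality and independence give
\[
\E e^{\theta_k'U_k(0)}\le(1+\delta_k)^{\ell^{11d}}\le1+2/\ell.
\]
We now apply the contraction \eqref{e:phi2} and obtain
\begin{equation}\label{e:mainterm}
\E e^{\theta_k'\varphi_\ell(U_k(0))}-1\le\Big(\frac{2\Theta}\ell\Big)^{\Theta/2}\,\frac2\ell\le\ell^{-\Theta/2}.
\end{equation}

Let $W$ be the sum of the last two terms in \eqref{e:f}, at $x=0$. Then
\[
\ell\,\theta_{k+1}W\le\tfrac12G_k(0)+\tfrac12e^{-V/4}\boldsymbol\zeta(0).
\]
We have $\E e^\zeta\le2$, and hence $\E e^{\varepsilon\zeta}\le1+\varepsilon$ for $0\le\varepsilon\le1$. Together with Lemma~\ref{l:conf}(b), this gives
\begin{equation}\label{e:errorterm}
\E e^{\ell\theta_{k+1}W}-1\le\ell^{11d}e^{-V}+e^{-V/4}\le\ell^{-\Theta/2}.
\end{equation}

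Finally, $\theta_{k+1}f_{k+1}(0)$ is a convex combination of the exponents on the left sides of \eqref{e:mainterm} and \eqref{e:errorterm}, with weights $1-1/\ell$ and $1/\ell$. Therefore $\delta_{k+1}\le\ell^{-\Theta/2}=\ell_{k+1}^{-\Theta/4}$, which completes the induction.
\end{proof}

\section{The extinction phase}\label{s:ext}

We now combine Theorems~\ref{t:slices} and~\ref{t:decay}. Only the linearity of expectation is needed to pass from single slices to space-time boxes.

\begin{proof}[Proof of Theorem~\ref{t:ext}]
Let $E_k$ be the event that, for some $t'\in[\tau_kh,\tau_{k+1}h]$, an infection path on $[0,t']$ visits $Q_0$. Write $\ell,V,m,\tau$ for $\ell_k,V_k,m_k,\tau_{k+1}$. By the Confinement Lemma with $B=\{0\}$, on $E_k$ one of the following three things happens.

First, the path may stay in $B(0,m)$. Then $C(B(0,m);0,\tau_k)$ occurs. By \eqref{e:cost} and Theorems~\ref{t:slices} and~\ref{t:decay}, this has probability at most
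\[
\E\,u(B(0,m);0,\tau_k)\le\#B(0,m+L_k)\,\ell^{-\Theta/4}\le\ell^{9d-\Theta/4}\le\ell^{-2K-1}.
\]

Second, we may have $\Gamma_V(B(0,2m);S_n)\ge V/2$ for some $n<\tau$. The exponential of $\Gamma_V$ is a test function, so by Lemma~\ref{l:conf}(b) its expectation at $S_n$ is at most $2$. This case has probability at most $2\tau e^{-V/2}$.

Third, there may be a chain of $V$ arrows during $(0,\tau h]$ whose first arrow is sent from $B(0,2m)$. Since $\E\eta_t(x)\le\E\zeta\le1$, the expected number of arrows sent from this box in this time is at most $\beta\tau h\,\ell^{9d}$. Applying \eqref{e:chain} to the remaining $V-1$ arrows, we bound the probability of this case by $\beta\tau h\,\ell^{9d}e^{-(V-1)}$.

Altogether $\PP[E_k]\le2\ell_k^{-2K-1}$. For $t<h$ there is nothing to prove. Otherwise we choose $k$ with $\tau_kh\le t<\tau_{k+1}h$. By \eqref{e:T} and $\tau_{k+1}\le\ell_k^2$,
\[
\PP[T>t]\le\sum_{j\ge k}\PP[E_j]\le\ell_k^{-2K}\le(h/t)^K.\qedhere
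\]
\end{proof}

\section{Proof of the Confinement Lemma}\label{s:conf}

The idea is that a path which travels far with few arrows must ride on a fast particle, and such a particle leaves a large value of $S_n$ on a small connected set.

\begin{proof}[Proof of Lemma~\ref{l:conf}]
(a) Let $\gamma(t_0)$ lie in $B$. Some point of $\gamma$ is at distance more than $m$ from $\gamma(t_0)$, and the jumps of $\gamma$ have size at most $r$. Following $\gamma$ forwards or backwards from $t_0$, we find an interval $[a,b]$ with $|\gamma(b)-\gamma(a)|\ge m$, on which $\gamma$ stays within distance $m+r+1$ of $\gamma(t_0)$. The values of $\gamma$ on $[a,b]$, and its left limits on $(a,b]$, then lie in $B^{+2m}$.

If $\gamma$ uses at least $V$ arrows during $(a,b]$, the first alternative holds. Suppose that it uses fewer. The arrows account for a displacement of at most $rV\le V^2$, so the carriers travel a total length of at least $2V^2$. The arrow times and the endpoints of the windows cut $(a,b]$ into at most $V+\tau\le2V$ intervals. In one of them, contained say in the $n$-th window, a single particle $i$ travels a length of at least $V$.

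We stop this piece of trajectory as soon as its length reaches $V$. Its length is then at most $V+1$. Let $A\subset B^{+2m}$ be the set of sites whose cells contain a value or a left limit of $X_i$ along the stopped piece. Then $S_n(A)\ge V$, and $A$ is $*$-connected because the jumps of $X_i$ have size at most one.

To bound $\#A$, group these points by the integer part of the length travelled to reach them. There are at most $V+2$ groups. Each has diameter at most one, and so meets at most $2^d$ cells. Hence $\#A\le2^{d+1}V$, and $\Gamma_V(B^{+2m};S_n)\ge V/2$.

(b) Let $n=2^{d+1}V$. By exploring a spanning tree, we see that every set $A$ in \eqref{e:Gamma} is the range of a walk with $2n$ steps in $\{-1,0,1\}^d$. So there are at most $9^{dn}\#\Lambda$ such sets. Since $e^{y_+}\le1+e^{\theta_*y/2}$ for every real $y$,
\[
\E\exp\Gamma_V(\Lambda;2\boldsymbol\sigma)\le1+\sum_Ae^{-\theta_*V/4}\,\E e^{\theta_*\boldsymbol\sigma(A)}\le1+(2\cdot9^d)^ne^{-\theta_*V/4}\,\#\Lambda.
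\]
By the choice of $\theta_*$, the right side equals $1+e^{-V}\#\Lambda$.
\end{proof}

\section{The survival phase}\label{s:surv}

In this section $d\ge2$, and we prove Theorem~\ref{t:surv}. The danger is now that defects which are sparse in every slice are placed, slice after slice, where they block the infection. We overcome them by isoperimetry.

Let $J_0,J_1,\dots$ be subsets of $\Z^d$. We call a site $x$ \emph{good at step $n$} if either $x\notin J_n$, or $x$ and its $2d$ nearest neighbors belong to $J_{n+1}$. Otherwise we call it \emph{bad}.

\begin{lemma}\label{l:growth}
Let $\Lambda\subset\Z^d$ be a cube of side $3q$, where $q$ is large enough in terms of $d$, and let $p=(3q)^d$. Suppose that $\#(J_0\cap\Lambda)\ge q^d/2$, and that $\Lambda$ contains at most $\sqrt q$ bad sites at each step $n<p$. Then $\#(\Lambda\setminus J_p)\le q^d/4$.
\end{lemma}

\begin{proof}
The isoperimetric inequality in the grid \cite{BL} implies that any $A\subset\Lambda$ is joined to $\Lambda\setminus A$ by at least $\min(\#A,\#(\Lambda\setminus A))^{1-1/d}$ edges.

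Let $v_n=\#(\Lambda\setminus J_n)$, and suppose that $\#(J_n\cap\Lambda)\ge q^d/2$. Let $A$ be the set of good sites in $J_n\cap\Lambda$. Then $\#A\ge q^d/4$ and $A\subset J_{n+1}$. If $\#(\Lambda\setminus A)\le q^d/4$, then $v_{n+1}\le q^d/4$. Otherwise, the number of sites of $\Lambda\setminus A$ adjacent to $A$ is at least
\[
\frac{(q^d/4)^{1-1/d}}{2d}\ge\frac q{8d}\ge\sqrt q+1,
\]
and all of them belong to $J_{n+1}$. In both cases $v_{n+1}\le\max(v_n-1,q^d/4)$. In particular $\#(J_{n+1}\cap\Lambda)\ge q^d/2$, and we can iterate. Since $v_0\le p$, the lemma follows.
\end{proof}

We now let $J_n$ be the set of sites whose cell contains an infected particle at time $nh$. Call $x$ \emph{faulty} in the $n$-th window if some particle $i$ with $X_i(nh)\in Q_x$ does one of the following:
\begin{itemize}
\item it has a recovery mark in this window;
\item it sends no arrow in this window to some $j\ne i$ for which $|X_j(nh)-X_i(nh)|\le4$ and $a_{ij}\ge\lambda$ throughout the window.
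\end{itemize}
Let $F_n$ be the indicator field of the faulty sites. Given the gas, different sites are faulty independently, each with probability at most $Mh+9^dM^2e^{-\lambda h}$. Thus $F_n\dom\mathrm{Bernoulli}(\delta_*)$. We collect all the defects in the field
\[
Y_n=S_n+\1\{N_{n+1}=0\}+F_n.
\]

\begin{lemma}\label{l:good}
If $Y_n(B(x,3))<1$, then $x$ is good at step $n$.
\end{lemma}

\begin{proof}
Let $i$ be an infected particle in $Q_x$ at time $nh$, and let $y$ be $x$ or a nearest neighbor of $x$. There is a particle $j$ in $Q_y$ at time $(n+1)h$.

Both $i$ and $j$ travel a length less than one during the window. Indeed, the first unit of length of $i$ would be counted in $S_n(B(x,1))$, and the last unit of length of $j$ in $S_n(B(y,2))$, while $S_n(B(x,3))<1$. So $j$ starts the window in $B(x,2)$, and $|X_i-X_j|\le4$ throughout. In the lattice case, neither particle moves.

No site of $B(x,2)$ is faulty. Hence neither particle recovers, and if $j\ne i$ there is an arrow from $i$ to $j$ in the window. So $y\in J_{n+1}$.
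\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:surv}]
Let $q_0$ be a large integer, depending only on $d$, and define
\[
q_{k+1}=q_k^{8d},\qquad p_k=(3q_k)^d,\qquad H_0=1,\qquad H_{k+1}=p_kH_k.
\]
By induction, $H_k\le q_k^{1/4}$ and $H_{k+1}\le q_k^{2d}$.

We renormalize the sets $J^0_n=J_n$ by a majority rule. We let $x\in J^{k+1}_n$ if at least half of the sites of $q_kx+[0,q_k)^d$ belong to $J^k_{np_k}$. One step of $J^k$ thus lasts $H_k$ windows. Let $\Lambda_k(x)$ be the cube $q_kx+[-q_k,2q_k)^d$ in $\Z^d$, and define test functions by
\[
g_0(x;Y)=Y(B(x,3)),\qquad g_{k+1}(x;Y)=\Big(\sum_{y\in\Lambda_k(x)}g_k(y;Y)-\tfrac12q_k^{1/4}\Big)_+.
\]
We claim that
\begin{equation}\label{e:goodk}
\text{$x$ is good at step $n$ for $J^k$ whenever}\ \sum_{m=nH_k}^{(n+1)H_k-1}g_k(x;Y_m)<1.
\end{equation}
For $k=0$ this is Lemma~\ref{l:good}. Assume \eqref{e:goodk} for $k$, and suppose that $x\in J^{k+1}_n$ satisfies its condition at level $k+1$. Consider any of the $p_k$ steps of $J^k$ that make up this step of $J^{k+1}$, and let $m$ run over its $H_k$ windows. The number of bad sites in $\Lambda_k(x)$ at this step is at most
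\[
\sum_m\sum_{y\in\Lambda_k(x)}g_k(y;Y_m)\le\sum_mg_{k+1}(x;Y_m)+\tfrac12H_kq_k^{1/4}\le1+\tfrac12\sqrt{q_k}\le\sqrt{q_k}.
\]
By Lemma~\ref{l:growth}, $J^k_{(n+1)p_k}$ misses at most $q_k^d/4$ sites of $\Lambda_k(x)$. Hence $B(x,1)\subset J^{k+1}_{n+1}$, which proves \eqref{e:goodk}.

We next estimate $g_k$ on one slice. By Lemma~\ref{l:convex}(b), $\E g_k(x;Y_m)\le\E g_k(0;\boldsymbol\xi)$, where $\xi=3(\sigma+b+b')$ and $b,b'$ are $\mathrm{Bernoulli}(\delta_*)$, the three terms being independent. We claim that
\begin{equation}\label{e:eps}
\varepsilon_k:=\E\exp\big(7^{-dk}g_k(0;\boldsymbol\xi)\big)-1\le q_k^{-6d}.
\end{equation}
Since $\varepsilon_0=(\E e^\xi)^{7^d}-1$, this holds for $k=0$ if $\delta_*\le1/4$ is small enough.

A site of level $k$ corresponds to a cube of the original lattice of side $q_0\cdots q_{k-1}$. By induction, $g_k(y)$ depends only on the field in the cubes corresponding to $B(y,3)$. So the variables $g_k(y;\boldsymbol\xi)$ are independent along each of the $7^d$ cosets of $7\Z^d$. We use Jensen's inequality over these cosets and the bound $e^{t_+}-1\le e^t$. If \eqref{e:eps} holds for $k$, we get
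\[
\varepsilon_{k+1}\le(1+\varepsilon_k)^{p_k}\exp\big(-\tfrac12\,7^{-d(k+1)}q_k^{1/4}\big)\le\exp\big(1-\tfrac12\,7^{-d(k+1)}q_k^{1/4}\big).
\]
For large $q_0$ this is at most $q_{k+1}^{-6d}$, for every $k$. This proves \eqref{e:eps}, and hence $\E g_k(x;Y_m)\le7^{dk}q_k^{-6d}$.

Let $\mathcal G$ be the event that, for every $k$, all sites of $[0,q_k)^d$ are good for $J^k$ at all steps $n<p_k$. By \eqref{e:goodk} and Markov's inequality,
\[
\PP[\mathcal G^c]\le\sum_kq_k^d\,H_{k+1}\,7^{dk}q_k^{-6d}\le\sum_k7^{dk}q_k^{-3d}\le\frac14.
\]
Also $\PP[0\notin J_0]\le\delta_*\le1/4$.

Suppose that $\mathcal G$ occurs and $0\in J_0$. Then $0\in J^0_1$. If $0\in J^k_1$, then $J^k$ spreads inside $[0,q_k)^d$ with no obstruction, and it covers this cube at step $p_k>dq_k$. So $0\in J^{k+1}_1$. We conclude that $0\in J^k_1$ for all $k$, and hence that $J_{H_k}\ne\varnothing$ for all $k$. The epidemic therefore survives with probability at least $1/2$.
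\end{proof}

\section{Hard spheres and other models}\label{s:models}

To apply our theorems to a gas in equilibrium, one only has to look at its invariant measure. The key observation is that $S_n$ is itself a time average of single-time quantities.

\begin{proof}[Proof of Theorem~\ref{t:spheres}]
We use cells of side $b$, where $b=1$ in part (a) and $b=r/(4\sqrt d)\ge4$ in part (b). This amounts to dividing all positions by $b$. By the hard-core constraint, \eqref{e:rates} holds with $\beta=\lambda(2r+1)^d$, and a cell holds at most $M$ centers, where $M$ depends only on $b$ and $d$.

Let $v_i(t)$ be the velocities, and let $W_t(x)$ be the sum of $|v_i(t)|/b$ over the particles in the cell of $x$ at time $t$. Given the positions at time $t$, the velocities are independent Gaussian vectors. Hence $W_t$ is stochastically dominated by $\boldsymbol\xi$, where $\xi$ is a sum of $M$ independent copies of $|v|/b$ for such a vector $v$. Since $S_n=\int_{nh}^{(n+1)h}W_t\,dt$, Lemma~\ref{l:convex}(a) gives
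\begin{equation}\label{e:speed}
S_n\dom h\xi.
\end{equation}
The variable $\xi$ does not depend on $z$, and $\E e^{ch\xi}\to1$ as $h\to0$, for every $c$.

(a) Choose $h\le1$ with $\E e^{\theta_*h\xi}\le2$. Given the centers outside a cell, the probability that the cell holds $n$ centers is proportional to $z^nZ_n/n!$, where $Z_n$ is the volume of the admissible $n$-tuples. The cell has unit volume, so $Z_{n+1}\le Z_n$. This law therefore has a non-increasing density with respect to $\mathrm{Poisson}(z)$, and is stochastically dominated by it. Revealing the cells one by one, we get $\eta_t\dom\zeta$ with $\zeta\sim\mathrm{Poisson}(z)$. As $\E e^{\theta\zeta}=\exp(z(e^\theta-1))$, Theorem~\ref{t:ext} applies for all small $z$.

(b) Two centers at supremum distance at most $4b$ are within Euclidean distance $r$. Whatever the configuration outside a cell, a center can be placed anywhere in the concentric cube of side $b-2\ge b/2$. So the conditional probability that the cell is empty is at most
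\[
\frac1{1+z(b/2)^d}\le\frac{(8\sqrt d/r)^d}{z}\le\delta_*.
\]
Thus $\1\{N_n=0\}\dom\mathrm{Bernoulli}(\delta_*)$. Choose $h$ with $\E e^{3h\xi}\le1+\delta_*$ and $Mh\le\delta_*/2$, and then choose $\lambda_0$ with $9^dM^2e^{-\lambda_0h}\le\delta_*/2$. Theorem~\ref{t:surv} now applies, and the cell $[0,b)^d$ is contained in $[0,r)^d$.
\end{proof}

The proof does not use the collision rule. It applies to any motion with absolutely continuous trajectories whose positions and velocities are, at each time, in a hard-sphere Gibbs state with the given parameters.

We turn to lattice models. Attach independent Poisson clocks of rate $v$ to the edges of $\Z^d$. By a \emph{lattice gas with rates at most $v$} we mean any evolution, with at most one particle per site, in which the only moves are exchanges of the contents of the two ends of an edge when its clock rings. Whether an exchange takes place may be decided in any way that does not involve the epidemic. An infected particle infects each nearest neighbor at rate $\lambda$.

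\begin{theorem}\label{t:lattice}
Consider a lattice gas with rates at most $v$.
\begin{enumerate}
\item[(a)] For all $d\ge1$, $\lambda>0$ and $K\ge1$, there is $p_0=p_0(d,v,\lambda,K)>0$ with the following property. If each $\eta_t$ is stochastically dominated by the product measure of density $p_0$, then $\PP[T>t]\le t^{-K}$ for all $t>0$.
\item[(b)] For $d\ge2$, there is $\lambda_0=\lambda_0(d,v)$ with the following property. If $\lambda\ge\lambda_0$ and each $\eta_t$ stochastically dominates the product measure of density $1-\delta_*$, then the epidemic started at the origin survives with probability at least $1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\beta=2d\lambda$ and $r=M=1$. For each of the $2d$ unit vectors $e$, the numbers of rings on the edges $\{x,x+e\}$ during a window form an i.i.d.\ $\mathrm{Poisson}(vh)$ field. The sum of these $2d$ fields bounds $S_n$. By Lemma~\ref{l:convex}(a), $S_n\dom\sigma$, where $\sigma$ is $2d$ times a $\mathrm{Poisson}(vh)$ variable. Every exponential moment of $\sigma$ tends to one as $h\to0$. So we choose $h\le1$ small, and then $p_0$ small or $\lambda_0$ large, and apply Theorem~\ref{t:ext} or Theorem~\ref{t:surv}.
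\end{proof}

Nearest-neighbor asymmetric exclusion and the Kob--Andersen model preserve the product measures of constant density, so Theorem~\ref{t:lattice} gives both phases for them. Kawasaki dynamics for a translation-invariant interaction of finite range, at any positive temperature, preserves the Gibbs measures of every chemical potential. The conditional probability that a site is occupied, given all other sites, tends uniformly to $0$ or to $1$ as the chemical potential tends to $-\infty$ or to $+\infty$. This gives the dominations required in (a) and (b), and so both phases exist for Kawasaki dynamics too.

\begin{remark}\label{r:sharp}
A gas that does not move, with a product law of density $p\in(0,1)$, shows that two features of our results cannot be removed.

For $d=1$ its clusters are finite and the epidemic always dies out. Thus Theorem~\ref{t:surv} needs $d\ge2$.

Next, let $d\ge1$ and let $\lambda$ exceed the critical value of the contact process on $\Z$. For some $c>0$ and all large $n$, the contact process on a fully infected segment of $n$ sites lives longer than $e^{cn}$ with probability at least $1/2$ \cite{DS}. So some site of the segment starts an infection path of this duration with probability at least $1/(2n)$, and likewise some site ends one. Placing this site at the origin gives $\PP[T\ge e^{cn}]\ge p^n/(2n)$. Thus the tail in Theorem~\ref{t:ext} is in general no better than polynomial.
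\end{remark}

\end{document}
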